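# Unbalanced colorings have monochromatic 4-holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers, Hurtado, Károlyi and Seara conjectured in 2003 that every large two-colored point set in general position contains an empty convex quadrilateral with vertices of one color. We prove this whenever one color is used on at least $(1/2+\delta)n$ of the $n$ points, for any fixed $\delta>0$. The previous threshold was $2n/3$. We also prove the conjecture, for all colorings, for point sets that are sufficiently dense in some disc. The remaining case, in which the colors are balanced and the set is nowhere dense, is not settled here. No computer is used.

## 1. Introduction

Let $P$ be a finite planar point set in *general position*, meaning that no three points are collinear. A *$k$-hole* is a convex $k$-gon with vertices in $P$ that contains no other point of $P$. Large sets always have 5-holes (Harborth [9]) and 6-holes (Gerken [8], Nicolás [11]), but they need not have 7-holes (Horton [10]).

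Much recent work counts holes. Astudillo-Marbán and Solé-Pi [4] show that $n$ points span $\Omega(n^{20/11})$ 5-holes, and they list colored variants among the natural next problems. For colored sets even the existence question is unresolved.

Devillers, Hurtado, Károlyi and Seara [7] showed that large two-colored sets have monochromatic 3-holes. They also showed that Horton's sets can be two-colored with no monochromatic 5-hole, and three-colored with no monochromatic 3-hole. This leaves one case, for which they conjectured a positive answer.

**Problem 1** ([7]). *Does every sufficiently large two-colored set in general position have a monochromatic 4-hole?*

The problem was still described as open in 2026 [1]. The answer is yes if the quadrilateral need not be convex [2]. For convex quadrilaterals, it is known when one color has a two-to-one majority.

**Theorem 1.1** (Sakai and Urrutia [12]). *A set with $b$ blue points and at least $2b+5$ red points has a red 4-hole.*

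### 1.1. Our result and future work

We show that any fixed majority suffices.

**Theorem 1.2.** *For every $\delta>0$ there is an $n_0$ such that every two-colored set of $n\ge n_0$ points in general position, with at least $(1/2+\delta)n$ points of one color, has a monochromatic 4-hole.*

The proof rests on a second theorem, which makes no assumption on the coloring.

**Theorem 1.3.** *There is an $\varepsilon>0$ with the following property. If a finite two-colored set in general position meets every disc of radius $\varepsilon$ contained in the unit disc, then it has a monochromatic 4-hole.*

**Corollary 1.4.** *For every $\alpha$, Problem 1 has a positive answer for $n$-point sets in which the ratio of the largest distance to the smallest is at most $\alpha\sqrt n$.*

Such sets need not have 7-holes [15], so the corollary does not follow from an uncolored statement about large holes.

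*Remark.* The proofs use compactness and give no explicit $n_0$ or $\varepsilon$.

We do not solve Problem 1 in full. Our theorems show that in any sequence of counterexamples, every convex region contains equally many red and blue points up to $o(n)$, and no disc is filled densely. Ruling out such sets is the natural next step.

### 1.2. Preliminaries and notation

An *island* of $P$ is a subset $Q$ with $P\cap\operatorname{conv}Q=Q$. A two-colored set is *bad* if it has no monochromatic 4-hole. Islands of bad sets are bad. So are images of bad sets under projective maps that send no point of the convex hull to infinity.

We use two standard facts. Any five points span a 4-hole, so an island of five or more points in a bad set has both colors. Four points form a 4-hole exactly when all four of their triangles are empty.

The *height* of a point is its $y$-coordinate. Points listed from left to right form a *cup* if successive slopes increase, and a *cap* if they decrease. We write $C_\theta=\{(x,y):|x|\le\theta y\}$. To *make a direction vertical* is to apply a shear $(x,y)\mapsto(x-ty,y)$, which preserves heights.

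### Organization of the paper

Section 2 gives two finite configurations that bad sets cannot contain. Section 3 studies affine limits of dense bad sets and proves Theorem 1.3. Section 4 shows that a large unbalanced bad set would have a dense projective piece, which proves Theorem 1.2.

## 2. A suggestive result

Fix $M=1300$.

**Theorem 2.1.** *A bad set has no disjoint subsets $A,B,C$ with $|A|=|C|=7$ and $|B|\ge M$ such that $A\cup B$ and $B\cup C$ are islands and every line spanned by $B$ strictly separates $A$ from $C$.*

Say that $A$ and $B$ *face each other* if $A\cup B$ is an island and no line spanned by one of them meets the convex hull of the other. These are the mutually avoiding sets of [3], with an emptiness condition added.

In this situation $B\cup\{a\}$ is an island whose order type does not depend on $a\in A$. The same holds with $A$ and $B$ exchanged. A pair $bb'$ in $B$ is *open* if the triangles $abb'$, for $a\in A$, are empty. Open pairs in $A$ are defined likewise.

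**Lemma 2.2.** *Suppose that $A$ and $B$ face each other in a bad set, and that $|A|=7$. Then:*

1. *for one of the two colors, no open pair in $B$ has both points of that color;*
2. *no 4-hole consists of a point of $A$ and three points of $B$ of one color;*
3. *no 5-hole consists of a point of $A$ and four points of $B$.*

*Proof.* List $A$ as $a_1,\dots,a_7$ in radial order around a point of $B$. Consecutive pairs are open. If $A$ had no monochromatic open pair, the colors would alternate and no pair $a_ia_{i+2}$ would be open. Then $A$ would be a 7-hole, which has four vertices of one color.

So $A$ has a monochromatic open pair. Together with an open pair of the same color in $B$, it would form a 4-hole. This proves (1).

Since $A$ has both colors and the order type of $B\cup\{a\}$ does not depend on $a$, statement (2) follows.

In (3), all pairs among the four points would be open. By (1), three of the points would have the same color, contradicting (2). ∎

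*Proof of Theorem 2.1.* Choose the upward direction to point from a point of $C$ to a point of $A$. Then $A$ is above, and $C$ is below, every line spanned by $B$. So all points of $A\cup C$ see $B$ in left-to-right order.

Each of the 42 lines spanned by $A$ or by $C$ cuts this order at most once. Hence some interval $B'$ of 30 points is not cut.

The set $A\cup B'$ is an island. Indeed, a point of $B\setminus B'$ in a triangle with at most one vertex in $A$ would lie within the interval. A point of $B\setminus B'$ in a triangle with two or more vertices in $A$ would give a line of $B$ meeting $\operatorname{conv}A$. So $B'$ faces $A$, and similarly it faces $C$.

Call a pair in $B'$ *open above* if no point between its ends lies above its segment. This is the same as being open toward $A$. Define *open below* symmetrically. By Lemma 2.2:

- a monochromatic path of two edges that are open above is a cap;
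- no path of three edges that are open above is a cup.

The mirror statements hold below. Part (1) of the lemma gives a forbidden color on each side. In each of the two resulting cases we find an island of five blue points, which is a contradiction.

*Case 1: no blue pair is open above, and no red pair is open below.* The colors alternate, and each blue point lies below the segment joining its two red neighbors. So consecutive red points are open above, and the red points form a cap. The blue points lie below this cap. Five consecutive blue points within its range therefore form an island.

*Case 2: no blue pair is open above or below.* Writing R for red and B for blue, the patterns BB, BRB and RRR cannot occur. So exactly every third point is blue. Consecutive triples are alternately cups and caps. We may therefore number the points so that the blue ones are the multiples of 3, and every odd point lies below the segment joining its neighbors.

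The red path $1,2,4,5$ is open above, so it is a cap. It is not a hole, so it contains point 3. Hence the pair $1,5$ is open below, and so is the pair $5,7$.

Repeating this argument, the odd red points $1,5,7,11,13,17$ form a path that is open below. It is therefore a cup, and the blue points lie above it. Symmetrically, the even red points $2,4,8,10,14,16$ form a cap, and the blue points lie below it. Thus $3,6,9,12,15$ form an island. ∎

## 3. Properties of the limit configurations

In this section we assume that Theorem 1.3 is false. Fix bad sets $P_j$ that meet every disc of radius $1/j$ contained in the unit disc. Put $L=10^5M^2$ and $K=10^3LM$.

### Taking limits

A *configuration* is a closed subset of the plane whose points have multiplicities in $\{1,2,\dots,\infty\}$, with every accumulation point having multiplicity $\infty$. Points of infinite multiplicity are *heavy* and the others are *light*. Thus the heavy points form a closed set and the light points are isolated. We count points with multiplicity.

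Let $r_m(z)\in[0,\infty]$ be the least radius of a closed disc centered at $z$ that contains $m$ points. Configurations *converge* if each $r_m$ converges pointwise. These functions are 1-Lipschitz, so every sequence has a convergent subsequence. We pass to subsequences without comment. If $X_i\to X$, then:

- a compact set that misses $X$ eventually misses $X_i$;
- a small disc around a light point eventually contains as many points as its multiplicity;
- the number of points in any disc around a heavy point tends to infinity.

For $P_j$, choose $z_j$ minimizing $r_K(z)/(1/2-|z|)$ over $|z|<1/2$, and put $S_j=(P_j-z_j)/r_K(z_j)$. The minimum is at most $2r_K(0)$, which tends to $0$. So the function $r_K$ of $S_j$ is at least $1-o(1)$ on bounded sets. Hence $S_j$ converges to a configuration $F$ with at least $K$ points and no heavy point.

Label the points of $S_j$ so that they converge to those of $F$. We may assume that the direction of every labelled pair converges. This gives a direction to every pair of points of $F$, even a coincident pair. The density of $P_j$ implies:

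> **(S)** Every open cone contains at least seven points of $S_j$ for all large $j$.

A *frame* is an affine image of $F$, and a *site* is a location occupied by points of a frame. When we work in a frame, we apply the same affine map to $S_j$. Let $\mathcal F$ be the family of limits of frames. It is closed under affine maps and under limits.

### Bars and strips

**Lemma 3.1.** *There is no frame in which all points of $[0,1]\times[-L,L]$ have $|y|\le1$ and at least $K$ of them have $x\in[1/3,2/3]$.*

*Proof.* Suppose there is one. Let $n(I)$ count the points in $I\times[-1,1]$, and let $kI$ denote the concentric dilate of an interval $I$.

Start with $I\subset[1/3,2/3]$ of length at most $1/(100L)$ and with $n(I)\ge6M$. If $n(5I)>10n(I)$, replace $I$ by a tenth of $5I$ containing more than $n(I)$ points. The count increases and the length halves, so the process stops with $I\subset[1/4,3/4]$. Write $h=|I|$ and $N=n(I)$, so that $n(5I)\le10N$.

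For $t\in[-h,h]$ put $x'=x-ty$. The points with $|y|\le L$ and $x'\in3I$ include all points over $I$, and they all lie in $5I\times[-1,1]$. We seek a value of $t$ and a set $B$ of at least $M$ points with three properties, for some $w\ge 0$:

- $B$ consists of all points with $|y|\le L$ and $x'\in[\alpha,\beta]$, and all of them have $|y|\le1$;
- $\beta-\alpha\le w$;
- every pair in $B$ has $|dx'/dy|>2w/L$.

If a site over $5I$ has multiplicity at least $M$, take that site, with $w=0$ and a generic $t$.

Otherwise choose $t$ uniformly at random. Split the sites with $|y|\le L$ and $x'\in3I$, in order of $x'$, into groups of between $M$ and $2M$ points, discarding a remainder. There are at least $N/(3M)$ groups. At least $N/(6M)$ of them have width at most $w=18hM/N$.

A given pair has $|dx'/dy|\le2w/L$ with probability at most $2w/(Lh)$. So the expected number of such pairs over $5I$ is at most $1800MN/L$, which is less than $N/(6M)$. Hence, for some $t$, one of the narrow groups contains no such pair. Take it as $B$.

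Every line spanned by $B$ leaves the strip $\alpha\le x'\le\beta$ before reaching $|y|=L-1$. For small $\eta>0$ consider the convex region
$$G=\{y\ge-2,\quad \alpha-\eta(y+3)\le x'\le\beta+\eta(y+3)\}.$$
Up to height $L$, it contains only the sites of $B$. From height $L-1$ onward, it lies strictly above all lines spanned by $B$.

For large $j$, regard $B$ as a subset of $S_j$. Let $A$ be the seven lowest other points of $S_j$ in $G$, which exist by (S). Then $A\cup B$ is an island, and $A$ is above every line of $B$. The mirror construction gives a set $C$ below. This contradicts Theorem 2.1. ∎

In particular, $F$ is infinite and all its sites have multiplicity less than $K$.

**Lemma 3.2.** *If $X\in\mathcal F$, then no line meets the heavy set of $X$ in an isolated point.*

*Proof.* Suppose that $z$ is such a point on a line $\ell$. For small $w$, the two segments of $\ell$ at distances between $w$ and $Lw$ from $z$ miss the heavy set. Only finitely many light points lie near these segments. After a slight rotation of $\ell$ about $z$, the segments miss $X$ altogether. A thin rectangle around $\ell$ then violates Lemma 3.1 in a frame close to $X$. ∎

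**Lemma 3.3.** *Suppose that $Y\in\mathcal F$ has at least $K$ points and misses a translate of some $C_\theta$. Then every open vertical strip contains a point of $Y$.*

*Proof.* Suppose that the strip $a<x<b$ is empty.

First assume that every vertical strip of finite width contains finitely many points. Take a strip with $K$ points in its middle third. All its points lie in a bounded set, so it violates Lemma 3.1 in a frame close to $Y$.

Otherwise apply $(x,y)\mapsto(x,y/k)$ and let $k\to\infty$. The limit has a heavy point. It has no point with $y>0$ and none with $a<x<b$. By symmetry, assume there are heavy points in the quadrant $\{x\le a,\ y\le0\}$. A generic linear functional with positive coefficients attains its maximum over them at exactly one point. Its level line through that point contradicts Lemma 3.2. ∎

### Looking out from a wall

Call a sequence of frames $Z_i$ *open*, with heights $R_i\to\infty$, if both of the following hold:

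- it converges to a configuration with at least $K$ points;
- some fixed translate of some $C_\theta$ contains no site of $Z_i$ of height at most $R_i$.

The next proof enlarges a cluster by means of affine maps, an idea due to Solan, Solomon and Weiss [13].

**Lemma 3.4.** *There is an open sequence.*

*Proof.* We first show that some $X\in\mathcal F$ has a heavy set that is neither empty nor the whole plane. Suppose not.

Then the multiplicities of light points in members of $\mathcal F$ are bounded. Otherwise, magnifying such points would give a limit consisting of a single heavy point. Let $m$ be the maximum multiplicity.

Take frames converging to a configuration whose origin has multiplicity $m$, and rescale them so that $r_{m+1}(0)=1$. In the new limit the origin is still light, so there are no heavy points. There is also a point at distance 1 from the origin, which we place on the $x$-axis.

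Apply $(x,y)\mapsto(x/k,\mu_ky)$, with $\mu_k$ so large that no point off the axis lands within distance $k$ of the origin. The limit lies on the axis, and its origin has multiplicity greater than $m$. So the origin is heavy, while points off the axis are not. This is a contradiction.

Now take such an $X$, and an open disc that has no heavy point inside but has one on its boundary. There are only countably many light points. So we may choose coordinates in which the origin is heavy and $\{0\}\times(0,1]$ misses $X$.

For each $k$, some cone $(0,1/k)+C_{\theta_k}$ misses $X$ up to height 1. Choose a frame that also misses this part of the cone and has $K$ points with $|x|\le\theta_k/k$ and $|y|\le1/k$. Apply $(x,y)\mapsto(kx/\theta_k,ky)$ to it. A subsequence of the resulting frames is open. ∎

**Lemma 3.5.** *Let $Z_i$ be open, with heights $R_i$ and limit $Y$. Let $z\in Y$. Suppose that the open vertical ray above $z$ contains no point of $Y$, except possibly one light point $o$. For every $\epsilon>0$ there are an arbitrarily small $\theta>0$, sites $z_i$ within distance $\epsilon$ of $z$, and bounded numbers $s_i>0$ such that:*

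1. *up to height $R_i$, the only sites in $z_i+C_\theta$ other than $z_i$ are those converging to $o$, and these lie in $z_i+C_{\theta/4}$;*
2. *$(Z_i-z_i)/s_i$ converges to a configuration with at least $K$ points in which the origin is light.*

*Proof.* If $o$ exists, assume that $\epsilon<|o-z|/10$. Put $e=(0,1)$ and $V=z-(\epsilon/2)e+C_\theta$.

For small $\theta$, consider the sites in $V$ that are at least $\epsilon/2$ higher than $z$ and have height at most $R_i$. They all converge to $o$. Let $z_i$ be the highest site of $V$ below them. It exists because $z$ is interior to $V$, and it satisfies (1).

The sets
$$D_s=(z_i-se+C_{\theta/2})\setminus\operatorname{int}(z_i+C_\theta)$$
are compact, increase with $s$, and have diameter $O(s)$. Let $s_i$ be least such that $D_{s_i}$ contains $K$ points. It is positive because sites have multiplicity less than $K$. It is bounded because $Y$ is infinite, by Lemma 3.3.

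For a small constant $c>0$, all sites within distance $cs_i$ of $z_i$ lie in $D_{s_i/2}$. They account for fewer than $K$ points. This proves (2). ∎

Let $C$ be a closed convex cone of upward directions. A *$(C,R)$-cup* in a frame is a set $Q$ of four sites such that all four are vertices of $\operatorname{conv}Q+C$, and this region contains no other site of height at most $R$.

**Proposition 3.6.** *Let $Z_i$ be open with heights $R_i$. Let $E$ be a bounded set, and let $J$ be an open interval of directions containing the vertical. Then there is a cone $C$, with nonempty interior and with all its directions in $J$, such that the frames $Z_i$ have $(C,R_i)$-cups lying in a fixed compact set $E'$. Moreover, for each direction of $C$, some line in that direction separates $E$ from $E'$ with a positive margin.*

*Proof.* Let $Y$ be the limit of the $Z_i$. We magnify twice. Each time the heights $R_i$ are rescaled as well, and all statements about sites refer to sites below these heights.

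**First magnification.** By Lemma 3.3, $Y$ has a point far to the right of $E$. Apply Lemma 3.5 to the highest point of $Y$ on its vertical line. We obtain an open sequence with limit $Y'$. Its origin $o$ is light, and the frames have no site in $C_\theta$ other than the origin.

Take $\theta$ so small that the directions of $C_\theta$ lie in $J$. We also require that, in the original coordinates, lines through $\lim z_i$ in these directions pass well to the right of $E$.

**Second magnification.** Apply Lemma 3.3 to a thin strip next to $o$. It gives a point of $Y'$ in the interior of $-C_\theta$. Let $z'$ be the first point of $Y'$ after $o$ on the segment from $o$ to this point.

Make $z'o$ vertical and apply Lemma 3.5 to $z'$ and $o$. Call the sites converging to $o$ the *top sites*. After a further small shear, we have frames with a limit $Y''$, and a number $\theta''>0$, such that:

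- the origin is light in $Y''$, and Lemma 3.3 applies to $Y''$;
- the only sites in $C_{\theta''}$ are the origin and the top sites;
- the top sites stay away from the origin, and their directions from it tend to the vertical.

In the original coordinates, the present vertical axis tends to a line $\ell$. This line passes to the right of $E$ and has its direction in $J$.

**An edge with a free view.** Choose $r>0$ so that the origin is the only point of $Y''$ within distance $2r$ of itself. By Lemma 3.3, choose $d\in Y''$ with $x(d)>0$. Next choose a sufficiently small $\epsilon>0$, and $m\in Y''$ with $0<x(m)<\epsilon$. Then $y(m)\le-r$. Finally choose a sufficiently small $\tau>0$, and then a sufficiently small $\eta>0$.

Put $C'=\{\tau y\le x\le2\tau y\}$. Let $T$ be the sum of $C'$ and the closed $\eta$-neighborhood of the segment from the origin to $m$.

At heights at least $r$, the region $T$ lies in $C_{\theta''}\cap\{x\ge\tau y/2\}$, and so contains no site. At lower heights it lies in $\{|x|\le3\epsilon\}$. Thus the sites in $T$ are a cluster converging to the origin, together with sites of height at most $-r$. The latter include a site converging to $m$.

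Consider the upper hull of these sites, and its edge that leaves the cluster toward the right. Let $\lambda$ be the line of this edge. Let $b,c$ be consecutive sites on the edge, with $b$ in the cluster and $c$ outside it. The slope of $\lambda$ lies between $y(m)/x(m)-1$ and $-r/(5\epsilon)$.

The region $\overline{bc}+C'$ lies in $T$ and on or above $\lambda$. So it contains no sites other than $b$ and $c$. Any top site $a$ lies above $\lambda$ and to the left of this region. A site $d_i$ converging to $d$ lies above $\lambda$ and to the right of it.

**Completing the cup.** We use the closest-point completion familiar from [4]. In the region swept by $\overline{ab}$ in direction $(\tau,1)$, choose a site $a'\ne b$ closest to the line through $b$ in that direction. Break ties by taking the lowest such site. Choose $d'$ in the same way, using $\overline{cd_i}$, the direction $(2\tau,1)$ and the line through $c$.

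Both sites lie strictly above $\lambda$. For any closed cone $C$ whose directions are interior to $C'$, the set $\{a',b,c,d'\}$ is a $(C,R_i)$-cup.

Above a fixed height, both swept regions lie in $C_{\theta''}$, where the only sites are the top sites. So in the original coordinates these cups lie in a bounded set that does not depend on $\tau$. Up to $o(1)$, they lie on or to the right of $\ell$. The required separation follows when $\tau$ is small. ∎

*Proof of Theorem 1.3.* Take the open sequence given by Lemma 3.4 and apply Proposition 3.6 twenty-two times. Each time, let $E$ contain the earlier cups and let $J$ lie inside the previous cone, shearing so that $J$ contains the vertical. We keep all these cones within the directions of the original empty cone, so the sequence remains open.

After a last shear there are $\theta,\gamma,W>0$ such that every $Z_i$ has 22 $(C_\theta,R_i)$-cups in $[-W,W]^2$, with $x$-ranges pairwise at least $\gamma$ apart.

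Choose $\eta<\min\{\theta/2,\gamma/(8W)\}$ and put
$$\Omega=\{y\ge R_i-1,\quad |x|\le W+\eta(y+W)\}.$$
Fix $i$ so large that every segment from the square to $\Omega$ has $|dx/dy|\le2\eta$. Then take $j$ large.

At each vertex of each cup, choose the point of $S_j$ at that site which maximizes a linear functional that is positive on the interior angle of $\operatorname{conv}Q+C_\theta$. This turns the cups into quadruples $Q\subset S_j$ with the same emptiness property.

By (S), we may let $A$ be the seven lowest points of $S_j$ in $\Omega$. Each $Q\cup A$ is an island. Indeed, its convex hull lies in $\operatorname{conv}Q+C_\theta$ below height $R_i-1$, and in $\Omega$ above that height. The set $A$ lies above all lines spanned by $Q$, and $Q\cup\{a\}$ is a 5-hole for each $a\in A$.

Each of the 21 lines spanned by $A$ meets the convex hull of at most one of the quadruples, since $4W\eta<\gamma$. So some $Q$ faces $A$. This contradicts Lemma 2.2(3). ∎

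*Proof of Corollary 1.4.* Scale a sequence of counterexamples of growing size to diameter 1. Their normalized counting measures have a weak limit with bounded density. Take a Lebesgue density point of the set where this density is positive. In a small disc around that point, every subdisc of relative radius $\varepsilon/2$ has positive measure. So Theorem 1.3 applies to all large members of the sequence. ∎

## 4. Proof of the main theorem

Suppose that Theorem 1.2 is false. Let $\rho>1/2$ be the upper limit, as $n\to\infty$, of the largest proportion of one color in a bad $n$-point set. Take bad sets $P_n$ with distinct $x$-coordinates whose red proportion tends to $\rho$.

Every large island has red proportion at most $\rho+o(1)$. The complement of an intersection of four half-planes splits into four convex sets. Hence, uniformly,

$$\text{an island }Q\text{ cut out by four half-planes has }\rho|Q|+o(n)\text{ red points.}\tag{1}$$

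We shall find an island of $P_n$ to which Theorem 1.3 applies after a projective map.

### Bridges

Let $X$ and $Y$ be finite sets separated by a vertical line. The *position* of a nonvertical line is the pair $(i,j)$ giving the numbers of points of $X$ and of $Y$ strictly below it. A *bridge* is a line through a point of $X$ and a point of $Y$.

Two distinct bridges are disjoint on at least one side of the separating line, and their counts on that side then differ. So each position with $0\le i<|X|$ and $0\le j<|Y|$ belongs to exactly one bridge; compare [14]. The same argument shows that bridges with equal $j$ do not cross on the side of $X$.

We can *walk* from the bridge at $(i,j)$ to the bridge at $(i+1,j)$. Rotate the line about its point of $Y$ so that it rises over $X$. Whenever it meets another point of $Y$, switch the pivot to that point. Stop when it meets the next point of $X$. Throughout the walk the position stays within 1 of $(i,j)$. Steps in $j$ are symmetric.

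### Linearization

For dyadic rationals $r<r'$ in $[0,1]$, a *slab* consists of the points of $P_n$ with left-to-right rank in $(rn,r'n]$. We use the same name for this slab for all $n$. The slabs of *level $m$* are those of the partition into $2^m$ equal parts.

Let $w(\ell)\in[0,1/2]^2$ be the position of $\ell$ with respect to the two halves of $P_n$, divided by $n$. Let $F_r(\ell)$ be the number of points of rank at most $rn$ below $\ell$, divided by $n$.

Two lines cross at most once, so the increments of $r\mapsto F_r(\ell')-F_r(\ell)$ change sign at most once. It follows that if the first coordinate of $w$ strictly increases and the second strictly decreases, then:

- $F_r$ does not decrease, for $r\le1/2$;
- $F_1-F_r$ does not increase, for $r\ge1/2$.

Along a subsequence, each $F_r$ therefore has a limit $f_r(w)$ which, up to a linear term, is monotone in each variable. The values of $f_r$ near $w$ bound all limit points of $F_r(\ell_n)$ when $w(\ell_n)\to w$. A function that is monotone in each variable is differentiable almost everywhere [6].

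Next, place mass $n^{-2}$ at $w(\ell)$ for each line $\ell$ through two points in the same slab of level $m$. Let $\kappa_m$ be a weak limit of these measures. The $\kappa_m$ decrease with $m$ and have total mass at most $2^{-m}$. So their densities $D_m$ are finite and tend to $0$ almost everywhere.

Fix an interior point $w_0$ at which all the $f_r$ are differentiable, all the $D_m$ exist and are finite, and $D_m\to0$. Let $\delta_n\to0$ sufficiently slowly, and put
$$N=\delta_nn,\qquad u(\ell)=\frac{w(\ell)-w_0}{\delta_n}.$$
Then the error in (1) is $o(N)$. Each slab $S$ has a vector $v_S\in\mathbb R^2$, additive in $S$, such that uniformly for bounded $u(\ell)$,

$$\#\{\text{points of }S\text{ below }\ell\}=c_n(S)+N\langle v_S,u(\ell)\rangle+o(N).\tag{2}$$

Moreover,

$$\text{at most }(\pi D_m+o(1))N^2\text{ lines with }|u|\le1\text{ join two points of one slab of level }m.\tag{3}$$

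Every value of $u$ is attained up to $o(1)$, and $u$ changes by $O(1/N)$ when a line passes a point. We write $v\wedge v'$ for the determinant of two vectors.

**Lemma 4.1.** *Let $X,Y$ be disjoint slabs, and let $\Pi$ be a convex body with $0\in\Pi\subset\{|u|\le1\}$.*

1. *At most $(|v_X\wedge v_Y|\operatorname{area}\Pi+o(1))N^2$ bridges have $u\in\Pi$.*
2. *Suppose that $v_X\wedge v_Y\ne0$. Then the bridges whose positions correspond under (2) to $\Pi$ have $u$ within $o(1)$ of $\Pi$. So do all lines in the walks between neighboring bridges of this kind.*

*Proof.* The first statement follows from (2), because bridges have distinct positions.

For the second, start with a line having $u=o(1)$. Move it to a bridge by translating and then rotating it, changing its position by $O(1)$. Now walk through the given positions. As long as $|u|\le2$, formula (2) determines $u$ from the position up to $o(1)$. Since $u$ moves in steps of size $o(1)$, it never leaves an $o(1)$-neighborhood of $\Pi$. ∎

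Let $\gamma_r$ be the vector of the slab of ranks at most $rn$. Then $\gamma_0=(0,0)$, $\gamma_{1/2}=(1,0)$ and $\gamma_1=(1,1)$.

The $\gamma_r$ are bounded. Indeed, Lemma 4.1(2) and (3) with $m=0$ give $|v_X\wedge v_Y|\le4D_0$ for any two disjoint slabs. For $r<1/2$, apply this to the initial slab together with the rest of its half, and together with the other half. The case $r>1/2$ is symmetric.

For every $u$, the increments of $r\mapsto\langle\gamma_r,u\rangle$ change sign at most once. So the polygonal paths through the $\gamma_r$ converge to a convex arc $\Gamma$ of total turning at most $\pi$. This arc is not straight.

**Lemma 4.2.** *The arc $\Gamma$ has no corner.*

*Proof.* Put $\epsilon=(\rho-1/2)/20$. Fix an integer $k>1/\epsilon$ such that bad $k$-point sets have at most $(\rho+\epsilon)k$ red points. Put $\theta=1/(100k^2)$.

For a slab $X$, let $\Delta(X)$ be twice the area between its part of $\Gamma$ and the chord of that part. If $X$ is partitioned into slabs, the sum of $|v_S\wedge v_{S'}|$ over pairs of parts is at most $\Delta(X)$.

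Suppose that $z$ is a corner. We claim that there are adjacent slabs $X,Y$ with
$$\Delta(X)+\Delta(Y)<\theta\,|v_X\wedge v_Y|.\tag{4}$$
On each side of $z$, take the first point of the closure of $\{\gamma_r\}$ at distance at least $\lambda$ from $z$. Call these points $z_1$ and $z_2$. The arc from $z$ to $z_i$ consists of a piece within distance $\lambda$ of $z$, followed by a segment. As $\lambda\to0$, all its directions approach the one-sided tangent at $z$. So the area between this arc and its chord is $o(\lambda|z_i-z|)$. On the other hand, $|(z_1-z)\wedge(z_2-z)|$ has order $|z_1-z||z_2-z|$. Approximating $z_1,z,z_2$ by points $\gamma_r$ gives (4).

Choose a small parallelogram $\Pi$ around the origin that corresponds under (2) to a square of positions for $X,Y$. This square contains $(|v_X\wedge v_Y|\operatorname{area}\Pi+o(1))N^2$ positions.

An *obstacle* is a line through two points of $X$, or through two points of $Y$, with $|u|\le1$ and with position within 2 of the square. Partition $X$ and $Y$ into slabs of a large level $m$. Lemma 4.1(1) bounds the obstacles joining different slabs, and (3) bounds the rest. By (4), the number of obstacles is at most $2\theta$ times the number of positions in the square.

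Divide the square into $k\times k$ blocks. An obstacle is within distance 2 of at most four blocks. So more than nine tenths of the blocks have no obstacle within distance 2.

Fix $j$. The bridges at $(i,j)$, for $i$ in an interval, pass through exactly the points of $X$ between the first and last of these bridges. These points form an island cut out by four half-planes. So each row of the square has red proportion $\rho+o(1)$, by (1), while each window of $k$ positions has red proportion at most $\rho+\epsilon$.

A window with no two consecutive red points has at most $(k+1)/2$ red points. Thus at most $1/20+o(1)$ of the windows in a row are of this kind. The same holds for columns and $Y$.

We may therefore choose a block with no nearby obstacle, with two consecutive red points of $X$ along its first row, and with two consecutive red points of $Y$ along its first column.

By Lemma 4.1(2), every pivot switch in a walk within this block would occur at an obstacle. So there are no switches, and the bridge at $(i,j)$ passes through points $p_i\in X$ and $q_j\in Y$ that depend only on $i$ and on $j$, respectively.

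The walks sweep all four triangles of $p_i,p_{i+1},q_j,q_{j+1}$ without meeting another point of $X\cup Y$. Since $X\cup Y$ is an island, these four points form a 4-hole. For suitable $i$ and $j$ it is red, which is a contradiction. ∎

*Proof of Theorem 1.2.* By Lemma 4.2, after a linear change of coordinates, part of $\Gamma$ is the graph of a continuously differentiable convex function of a variable $a$. Its slope $\xi$ takes all values in an open interval $\Xi$. In the dual coordinates for $u$, the slabs on this part satisfy
$$\langle v_S,u\rangle=\int_S(u_1+u_2\xi)\,da.$$
Say that $S$ lies *over* an interval $I\subset\Xi$ if $v_S\ne0$ and $\xi\in I$ along its arc. There are slabs over every open interval in $\Xi$, because the extreme points of $\Gamma$ lie in the closure of $\{\gamma_r\}$.

Call a sequence of lines, one for each $n$, a *tame line* if $u$ converges. Its *shadow* is the graph of $\xi\mapsto u_1+u_2\xi$ in an auxiliary plane. Every nonvertical line in that plane is a shadow.

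Suppose that one shadow is below another over an open interval $I\subset\Xi$. By (2), for large $n$, each slab over $I$ has points above the first tame line and below the second. Applying this to slabs on either side shows that the two lines are ordered in this way throughout any slab over a compact subinterval of $I$. We draw two consequences.

*Intersections.* Suppose that two shadows cross at a point $z^*$ over $\Xi$. Then the tame lines cross at a point $z$, which lies between the slabs over intervals to the left and to the right of $z^*$. If a third shadow passes above $z^*$, its line is above both lines on slabs on either side of $z$. Hence it passes above $z$. The same holds with "below". In particular, a tame line through $z$ has its shadow through $z^*$.

*Joins.* Let $z,z'$ be two such points, where $z^*$ and $z'^*$ have different abscissae. Rotate a tame line about $z$. Its coordinate $u$ moves in steps of size $o(1)$. In either sense of rotation, $u$ becomes unbounded as the line approaches the vertical, because $w$ reaches the boundary of its square. The shadows therefore run through all nonvertical lines through $z^*$, in order of slope. Some pass above $z'^*$ and some below it. So the line $zz'$ is tame, and its shadow is $z^*z'^*$.

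Now fix a large integer $k$. In the auxiliary plane, choose a nonvertical line $\ell_0^*$ and three further nonvertical lines. These three should meet $\ell_0^*$ at distinct points $O_1^*,O_2^*,O_3^*$ over $\Xi$, and should bound a very small triangle over $\Xi$.

Repeatedly join the points $O_i^*$ to vertices already constructed, and take intersections. This generates a projective image of the triangular grid of side $k$, with $\ell_0^*$ as its line at infinity. Choose the initial triangle so that the whole grid lies over $\Xi$, on one side of $\ell_0^*$, and away from the abscissae of the $O_i^*$.

Realize the four initial lines as shadows of tame lines, and perform the same construction in the plane of $P_n$. By the two consequences above, every constructed line is tame and has the expected shadow. Every vertex lies on the expected side of every line.

The result is a projective triangular grid lying on one side of the line $\ell_0$. Each of its cells contains a point of $P_n$. To see this, take a short interval over which the corresponding auxiliary cell is bounded by two of its sides. A slab over this interval has points between the two corresponding lines, and these points are on the correct side of the third line.

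Send $\ell_0$ to infinity and make the cells equilateral. The points of $P_n$ in the convex hull of the grid become a bad set that meets every cell of a regular triangular grid of side $k$. For large $k$, this contradicts Theorem 1.3. ∎
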